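\documentclass[envcountsect,11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Request}{\mathsf{Request}}
\newcommand{\Mveto}{\mathbb{M}_{\mathrm{veto}}}
\newcommand{\Mone}{\mathbb{M}_{\textup{1-supply}}}
\newcommand{\Madd}{\mathbb{M}_{\mathrm{add}}}

\begin{document}
\title{A Short Proof for Approximately Efficient\\
Two-Sided Combinatorial Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a two-sided combinatorial auction the items start out with strategic
sellers, and a mechanism has to move them to strategic buyers without adding or
withdrawing money. Colini-Baldeschi, Goldberg, de Keijzer, Leonardi,
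Roughgarden and Turchetta proved that for XOS buyers and additive sellers the
optimal social welfare can be $6$-approximated by a mechanism that is
individually rational, Bayesian incentive compatible, and budget balanced in
every single trade. They also gave dominant strategy versions for sellers with
one item and for additive buyers.

We give one short, self-contained proof of all three results. It uses a
deterministic posted price mechanism in which a seller may veto the sale of each
item separately, and it rests on one lemma: the buyers' expected value is at
least the expected total price of the items that are not vetoed. The resulting
ratio is $2$. This matches the ratio of Braun and Kesselheim in the two special
cases and improves on $6$ in the general case. The same lemma also gives the
welfare guarantees of the two original mechanisms.
\end{abstract}

\section{Introduction}
When all items belong to the auctioneer, the VCG mechanism reconciles efficiency
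with truthfulness. When they belong to self-interested sellers, a mechanism must
also balance its budget, and Myerson and Satterthwaite~\cite{ms83} showed that
efficiency is then out of reach even for one buyer and one seller. A natural goal
in such \emph{two-sided markets} is therefore a constant fraction of the optimal
social welfare.

Colini-Baldeschi et al.~\cite{cgklrt} reached this goal for combinatorial
markets. Their main result is a $6$-approximate mechanism for fractionally
subadditive (XOS) buyers and additive sellers that is \emph{individually
rational (IR)}, \emph{Bayesian incentive compatible (BIC)}, and \emph{direct
trade strongly budget balanced (DSBB)}. They add \emph{dominant strategy
incentive compatible (DSIC)} versions for two special cases. We show that these
results have a common proof of about a page.

\subsection{The Model}
Each seller owns some distinct items and values them additively. Each buyer owns
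nothing and has an XOS valuation over bundles. Valuations are private and are
drawn independently from public distributions. As in~\cite{cgklrt}, the question
is which mechanisms exist, and running time is a secondary matter. An allocation
algorithm is used as a black box to set prices.

\subsection{Overview of the Results}
We define a single DSBB mechanism $\Mveto$ that $2$-approximates the optimal
social welfare (Theorem~\ref{thm:main}). It is
\begin{itemize}
\item BIC and interim IR for XOS buyers and additive sellers;
\item DSIC and ex-post IR if, in addition, every seller owns one item;
\item DSIC and ex-post IR for additive buyers and additive sellers.
\end{itemize}
If the black box only $\alpha$-approximates the buyers' optimal welfare, the
ratio is $1+2\alpha$, where \cite{cgklrt} has $2+4\alpha$. We also show that the
two mechanisms of \cite{cgklrt}, left unchanged, achieve $1+4\alpha$
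(Theorem~\ref{thm:original}).

The idea is as follows. Post a price on each item, and let $Z$ be the set of
items that their owners are willing to sell at these prices. The buyers take
turns requesting disjoint bundles, and a requested item changes hands exactly
when it lies in $Z$. An item outside $Z$ stays with an owner who values it above
its price. An item in $Z$ is worth at least its price to the buyers, in
expectation: either somebody pays for it, or it was on offer to every buyer, and
the price is chosen so that this option is worth that much to the buyers
together. So each item yields the larger of its price and its owner's value,
and this adds up to at least half of the optimum. It does not matter how $Z$ is
distributed or whether the buyers know it. This is why one argument covers all
three settings.

The proof in \cite{cgklrt} separates high from low welfare items, uses Markov's
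inequality and coin flips to make sellers accept with probability exactly $1/2$,
needs a sampling inequality for subadditive functions, and goes through a
resampling argument once for each of its mechanisms. Theorem~\ref{thm:main} uses
none of these steps and no outside result.

\subsection{Related Work}
Constant approximations under budget balance were obtained by Blumrosen and
Dobzinski~\cite{bd14} for bilateral trade and for certain exchange markets, and
in~\cite{cklt16} for double auctions. D\"utting et al.~\cite{dfllr21} gave weakly
budget balanced mechanisms that need only one sample from each seller.

The closest work is by Braun and Kesselheim~\cite{bk21}, who obtain the ratio $2$
in the two DSIC settings. They treat the sellers as additional customers in a
one-sided prophet inequality, and bound the surplus of the agents on both sides.
For sellers with one item, our mechanism is theirs with different prices. Our
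analysis needs no bound on the sellers' surplus, since the sellers enter the
lower bound only through a pointwise identity. The incentive guarantees
of~\cite{bk21} do not cover XOS buyers facing sellers with several items. For
that case we know of no earlier proof other than the one in~\cite{cgklrt}, from
which we keep the idea that buyers should request before such sellers answer.

Charging an unsold item to the utilities of the buyers who passed it over is the
standard argument for prophet inequalities~\cite{sc84,kw12}. Feldman, Gravin and
Lucier~\cite{fgl15} extended it to XOS buyers through supporting additive
functions; see also \cite{dfkl17} for a general framework and \cite{bk23} for a
proof by linear programming duality. Our Lemma~\ref{lem:buyers} is a form of
their argument that allows a random, unobserved set of items, and for a known set
it is essentially their result. Cohen~\cite{cohen26} uses the same item-by-item
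bound on utilities in stationary two-sided markets with price-taking agents. Our
price equation is a single-item threshold rule that goes back to
Samuel-Cahn~\cite{sc84}; Correa et al.~\cite{ccfpw22} also equate item prices
with expected surplus.

\section{Preliminaries}
We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. For a vector $\bm{x}$ indexed
by items, $x(S)=\sum_{\ell\in S}x_\ell$.

\smallbreak\noindent\textbf{Markets.}
There are $n$ buyers, $m$ sellers and $k$ items. Seller $j$ owns the set $I_j$,
and these sets partition $[k]$. She is \emph{unit-supply} if $|I_j|=1$. Buyer $i$
has valuation $v_i$ and seller $j$ has valuation $w_j$. These $n+m$ functions are
independent and have finite expectations. A seller values only her own items.

\smallbreak\noindent\textbf{Mechanism Design Goals.}
A mechanism maps reported valuations to an allocation and payments. We describe
mechanisms by the questions they ask; in the direct version, each question is
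answered according to the agent's report. An agent's utility is the value of her
final bundle plus the net amount of money she receives.
\begin{itemize}
\item \emph{DSIC:} truthful reporting maximizes an agent's utility for all
reports of the others.
\item \emph{BIC:} it maximizes her expected utility when the others are truthful.
\item \emph{Ex-post IR:} a truthful buyer always has utility at least $0$, and a
truthful seller at least $w_j(I_j)$.
\item \emph{Interim IR:} the same holds in expectation, given the agent's own
valuation, when the others are truthful.
\item \emph{DSBB:} the outcome consists of bilateral trades, each moving an item
one way and money the other way, and no item is traded twice.
\end{itemize}
The social welfare $\SW$ of an allocation is the sum of all agents' values. We
write $\OPT$ for the expected maximum social welfare and $\ALG$ for the expected
social welfare of the mechanism under truthful reports. The mechanism is a
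\emph{$\beta$-approximation} if $\OPT\le\beta\,\ALG$.

\smallbreak\noindent\textbf{Classes of Valuation Functions.}
A function is \emph{additive} if it has the form $S\mapsto a(S)$ for a
nonnegative vector $\bm a$, and \emph{XOS} if it is the pointwise maximum of
finitely many additive functions. Throughout, buyers are XOS and sellers are
additive. We write $s_\ell$ for the value of item $\ell$ to its owner, so that
$w_j(S)=s(S\cap I_j)$. The values of one seller's items may be correlated.
The proofs of the two theorems are in the appendices.

\section{A Mechanism for XOS Buyers and Additive Sellers}\label{sec:main}
Let $\mathbb A$ be an algorithm that maps the valuations $(\bm v,\bm w)$ to an
allocation, and let $X_i^*$ be the bundle it gives to buyer $i$. Since $v_i$ is
XOS, there is an additive function $a_i\le v_i$ with $a_i(X_i^*)=v_i(X_i^*)$. We
lower its entries $a_{i\ell}$ for $\ell\notin X_i^*$ to zero, which preserves
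both properties. The \emph{contribution} of item $\ell$ is
$c_\ell=\sum_i a_{i\ell}$. This sum has at most one nonzero term, and
$c([k])=\sum_i v_i(X_i^*)$.

We call $\mathbb A$ \emph{$\alpha$-approximate for the buyers} if
$\alpha\,\E[c([k])]$ is at least the expected maximum of $\sum_i v_i(X_i)$ over
all allocations. This is the kind of black box used in~\cite{cgklrt}. Bounding
the buyers' and the sellers' shares of the optimum separately gives
\begin{equation}\label{eq:split}
\OPT\le\alpha\,\E[c([k])]+\E[s([k])].
\end{equation}

\smallbreak\noindent\textbf{Mechanism.}
The price of item $\ell$ is the number $p_\ell\ge0$ that solves
\begin{equation}\label{eq:price}
p_\ell=\E[(c_\ell-p_\ell)^+].
\end{equation}
There is exactly one, because the right side is finite, nonnegative, continuous
and nonincreasing in $p_\ell$. Prices depend on the distributions and not on the
reports.

Given a distribution $\zeta$ over sets of items, the procedure $\Request(\zeta)$
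starts from $\Lambda_1=[k]$ and visits the buyers in the order $1,\dots,n$, which
is arbitrary. Buyer $i$ requests a bundle
\[
B_i\in\operatorname*{arg\,max}_{B\subseteq\Lambda_i}\
\E_{Z\sim\zeta}\big[v_i(B\cap Z)-p(B\cap Z)\big],
\]
with ties broken by a fixed rule, and $\Lambda_{i+1}=\Lambda_i\setminus B_i$. In
$\Mveto$ the rule is that an additive buyer requests
$\{\ell\in\Lambda_i: v_i(\{\ell\})>p_\ell\}$, which is a maximizer for every
$\zeta$.

A truthful seller \emph{vetoes} her item $\ell$ if $s_\ell>p_\ell$ and
\emph{releases} it otherwise. Mechanism $\Mveto$ is the following.

\medskip\noindent
\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\begin{enumerate}
\item Each unit-supply seller vetoes or releases her item.
\item Run $\Request(\zeta)$, where $\zeta$ is the distribution of the set of
released items when the answers from Step 1 are fixed and the other sellers are
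truthful with valuations drawn from their priors.
\item Each of the other sellers vetoes or releases each of her items.
\item Let $Z$ be the set of all released items. Buyer $i$ receives $B_i\cap Z$
and pays $p_\ell$ to the owner of each item $\ell$ in it. All other items stay
with their owners.
\end{enumerate}
\end{minipage}}
\medskip

Sellers with several items answer last because they might otherwise withhold one
item to steer a buyer towards a more profitable one.

\begin{theorem}\label{thm:main}
$\Mveto$ is DSBB, BIC and interim IR, and for the sellers it is DSIC and ex-post
IR. If all sellers are unit-supply, or all buyers are additive, it is DSIC and
ex-post IR for all agents. It is a $2$-approximation if $\mathbb A$ maximizes the
social welfare, and a $(1+2\alpha)$-approximation if $\mathbb A$ is
$\alpha$-approximate for the buyers.
\end{theorem}
Since $1+2\alpha<2+4\alpha$, this contains the three approximation results for
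two-sided markets of~\cite{cgklrt}, with the same black box and the same
incentive and budget guarantees.

\section{The Two Original Mechanisms}\label{sec:original}
The theorems of \cite{cgklrt} are stated for two particular mechanisms, which we
now recall. Here $\mathbb A$ looks only at $\bm v$ and is $\alpha$-approximate
for the buyers.

\smallbreak\noindent\textbf{Mechanisms.}
The prices are $p_\ell=\frac12\E[c_\ell]$, and only the items in
$L=\{\ell: p_\ell\ge2\E[s_\ell]\}$ can be traded. A \emph{thinned offer} for a
possibly empty set $S\subseteq I_j\cap L$ proposes to seller $j$ the payment
$p(S)$ for all of $S$, but is made only with probability
$1/(2\Pr[w_j(S)\le p(S)])$. By Markov's inequality this number is at most $1$. A
truthful seller thus receives and accepts the offer with probability exactly
$1/2$.
\begin{itemize}
\item $\Mone$, for unit-supply sellers, first makes a thinned offer for each item
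of $L$. The buyers then take turns buying a best bundle from the accepted items
that remain. The owner of an unsold item keeps it and is not paid.
\item $\Madd$ first lets the buyers take turns requesting disjoint subsets of $L$
that maximize their expected utility. Each seller then gets a thinned offer for
the set of her requested items. If she accepts, they go to the requesting buyers
at the posted prices.
\end{itemize}

\begin{theorem}\label{thm:original}
$\Mone$ is DSIC and ex-post IR, and $\Madd$ is BIC and interim IR. Both are DSBB
and are $(1+4\alpha)$-approximations.
\end{theorem}

The arXiv version of \cite{cgklrt} also states that $\Madd$ is DSIC when the
buyers are additive. The next example shows that this does not hold for the
mechanism as described there. That case therefore needs a different mechanism,
such as $\Mveto$ or the one in~\cite{bk21}.

\begin{example}
There are two items, one seller and one additive buyer, to whom $\mathbb A$ gives
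both items. The buyer's item values are $(8,1)$ or $(8,15)$ with equal
probability. The seller's are $(5,0)$ with probability $1/5$ and $(0,0)$
otherwise. Both prices are $4$, and $L=\{1,2\}$. Suppose the seller reports
$(5,0)$ and the buyer has values $(8,1)$. If the buyer is truthful, she requests
item $1$ alone, the seller does not sell it for $4$, and the buyer's utility is
$0$. If she reports $(8,15)$, she requests both items. With probability $1/2$ the
seller is then offered $8$ and accepts, and the buyer's utility is $1$.
\end{example}

\section{Discussion}
Lemma~\ref{lem:buyers} asks only that the set of released items be independent of
the buyers' valuations. For additive sellers this comes for free, because a veto
on one item does not depend on which other items are requested. For XOS sellers
it does depend on them, and our argument does not apply. We also leave open the
question from \cite{cgklrt} of whether a DSIC and DSBB constant approximation
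exists for XOS buyers and additive sellers with several items. In $\Mveto$ such
buyers have to optimize against the sellers' priors, as they do in $\Madd$.

\appendix
\section{Proof of Theorem~\ref{thm:main}}
We compare both $\mathbb A$ and the mechanism with the quantity
\[
W=\E\Big[\sum_{\ell\in[k]}\max\{s_\ell,p_\ell\}\Big],
\]
which is at least $p([k])$ and at least $\E[s([k])]$.

\begin{lemma}\label{lem:benchmark}
With the prices \eqref{eq:price}, the expected social welfare of $\mathbb A$ is
at most $2W$.
\end{lemma}
\begin{proof}
In the allocation of $\mathbb A$, item $\ell$ accounts for $c_\ell$ if it goes to
a buyer and for at most $s_\ell$ otherwise. Both are at most
$\max\{s_\ell,p_\ell\}+(c_\ell-p_\ell)^+$. By \eqref{eq:price}, the expected sum
of these bounds is $W+p([k])\le2W$. \qed
\end{proof}

\begin{lemma}\label{lem:buyers}
Let $\bm p\ge0$ be any prices with $\E[(c_\ell-p_\ell)^+]\ge p_\ell$ for all
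$\ell$. Let $\zeta$ be any distribution over sets of items, and let $Z\sim\zeta$
be independent of $\bm v$. Then the bundles chosen in $\Request(\zeta)$, under
any fixed tie-breaking rule, satisfy
\[
\E\Big[\sum_{i}v_i(B_i\cap Z)\Big]\ge\E[p(Z)].
\]
\end{lemma}
The hypothesis concerns only the priors, and the conclusion only the joint
distribution of $\bm v$ and $Z$. We first derive the theorem and then prove the
lemma.

\begin{proof}[of Theorem~\ref{thm:main}]
\emph{Welfare.} Under truthful reports, $Z=\{\ell:s_\ell\le p_\ell\}$. Given the
answers in Step 1, the profile $\bm v$ still has its prior distribution, and $Z$
is independent of it with distribution $\zeta$. Applying Lemma~\ref{lem:buyers}
and averaging over the answers, the buyers' expected value is at least
$\E[p(Z)]$. The sellers keep every item outside $Z$. Hence
\[
\ALG\ge\E\big[p(Z)+s([k]\setminus Z)\big]=W.
\]
If $\mathbb A$ is optimal, Lemma~\ref{lem:benchmark} gives $\OPT\le2W$. If it is
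$\alpha$-approximate for the buyers, the same lemma gives $\E[c([k])]\le2W$, and
\eqref{eq:split} gives $\OPT\le(2\alpha+1)W$.

\emph{Sellers.} A unit-supply seller gets $s_\ell$ if she vetoes, and $p_\ell$ or
$s_\ell$ if she releases. Any other seller has no influence on the requests. She
gains $p_\ell-s_\ell$ from each requested item that she releases, and nothing
from the rest. In both cases, releasing exactly the items with $s_\ell\le p_\ell$
is optimal whatever the others report, and never causes a loss.

\emph{Buyers.} The report of buyer $i$ affects none of $\Lambda_i$, $\zeta$ and
$Z$. Her utility is $v_i(B_i\cap Z)-p(B_i\cap Z)$. When the sellers are truthful,
her truthful request maximizes its expectation given $\Lambda_i$ and the answers
in Step 1, and the empty request yields $0$. This gives BIC and interim IR. If
all sellers are unit-supply, then $\zeta$ is concentrated on the actual set $Z$.
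If the buyer is additive, her truthful request is optimal for every $Z$. In both
cases it is optimal for all reports of the others, which gives DSIC and ex-post
IR.

Finally, Step 4 lists the bilateral trades required by DSBB. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:buyers}]
Define the constants $z_\ell=\Pr[\ell\in Z]$ and
$g_{i\ell}=\E[(a_{i\ell}-p_\ell)^+]\ge0$. At most one of
$a_{1\ell},\dots,a_{n\ell}$ is nonzero, so
$\sum_i g_{i\ell}=\E[(c_\ell-p_\ell)^+]\ge p_\ell$.

For a fixed set $A$ of items, let $U(v_i,A)$ be the maximum of
$\E_{Z\sim\zeta}[v_i(B\cap Z)-p(B\cap Z)]$ over $B\subseteq A$. Since
$a_i\le v_i$, trying $B=\{\ell\in A:a_{i\ell}>p_\ell\}$ shows that
$U(v_i,A)\ge\sum_{\ell\in A}z_\ell(a_{i\ell}-p_\ell)^+$. Taking expectations,
\[
\E_{v_i}[U(v_i,A)]\ge\sum_{\ell\in A}z_\ell\,g_{i\ell}
\qquad\text{for every fixed }A.
\]
The set $\Lambda_i$ is determined by $v_1,\dots,v_{i-1}$, so $\Lambda_i$, $v_i$
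and $Z$ are independent. It contains the set $R=\Lambda_{n+1}$ of items that
nobody requests. The buyers' expected utilities therefore add up to
\[
\sum_i\E[U(v_i,\Lambda_i)]
\ \ge\ \sum_i\E\Big[\sum_{\ell\in\Lambda_i}z_\ell\,g_{i\ell}\Big]
\ \ge\ \E\Big[\sum_{\ell\in R}z_\ell\,p_\ell\Big].
\]
Every item outside $R$ is requested by exactly one buyer, and $R$ is independent
of $Z$. So the buyers' expected payments add up to
$\E[\sum_{\ell\notin R}z_\ell\,p_\ell]$. Value is utility plus payment, and the
two bounds sum to $\sum_\ell z_\ell\,p_\ell=\E[p(Z)]$. \qed
\end{proof}

\section{Proof of Theorem~\ref{thm:original}}
\begin{proof}
In both mechanisms, let $Z$ be the union of the sets $I_j\cap L$ over the sellers
$j$ who receive and accept an offer. Whatever the buyers report, truthful sellers
do so independently, each with probability $1/2$. Thus $Z$ is independent of
$\bm v$, its distribution does not depend on the buyers' reports, and it contains
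each item of $L$ with probability $1/2$.

The buyers run $\Request(\zeta)$ and receive $B_i\cap Z$. In $\Madd$, $\zeta$ is
the distribution of $Z$. In $\Mone$ we condition on $Z$, and $\zeta$ is
concentrated on it. Not requesting items that are certain to lie outside $Z$ is
only a way of breaking ties. The buyers' incentive and participation properties
now follow as in the proof of Theorem~\ref{thm:main}. A seller faces at most one
offer, whose terms she cannot influence, and accepting leads either to that trade
or to no trade. Answering truthfully is therefore dominant and never causes a
loss. Each item is traded at most once, at its posted price, so both mechanisms
are DSBB.

We have $\E[(c_\ell-p_\ell)^+]\ge\E[c_\ell]-p_\ell=p_\ell$, so by
Lemma~\ref{lem:buyers} the buyers' expected value is at least $p(L)/2$. An item
$\ell\notin L$ stays with its owner and has $\E[s_\ell]>p_\ell/2$. Hence
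$\ALG\ge p([k])/2=\E[c([k])]/4$. Moreover, payments cancel, so the social welfare
is the sum of all utilities, and individual rationality gives
$\ALG\ge\E[s([k])]$. By \eqref{eq:split}, $\OPT\le(4\alpha+1)\ALG$. \qed
\end{proof}

\end{document}
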